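\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{A Quantum Lov\'{a}sz Local Lemma\\ for Measurements that Disturb One Another}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lov\'{a}sz Local Lemma for non-commuting L\"{u}ders measurements, performed in any order, that assumes no independence among their outcomes. For product states on $\mathbb{Z}^D$ with $d$ local measurements per site, the threshold probability is $\Theta(d^{-(D+1)})$. On a general graph of bounded degree, the threshold is positive for all $d$ if and only if the graph has subexponential growth.
\end{abstract}

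\section{INTRODUCTION}

The Lov\'{a}sz Local Lemma (LLL)~\cite{EL} says that events of probability at most $p$, each independent of all but $d$ others, can be avoided simultaneously if $ep(d+1)\leq 1$. It is useful for two reasons. The condition does not involve the number of events, and independence can usually be read off from the variables on which the events depend. In quantum probability an event is an outcome of a measurement, and each measurement changes the state seen by the later ones. Ying proved the following lemma for this setting, together with an asymmetric form of it.

\begin{thm}\label{ying} (Ying~\cite{Y})

Let $n$ measurements be performed in sequence on a state, and let $E_i$ be an event concerning the $i$th outcome. Suppose that in this experiment $Pr[E_k]\leq p$ for all $k$, and $Pr[E_k|\overline{E_1},...,\overline{E_j}]=Pr[E_k]$ whenever $j<k-d$. If $ep(d+1)\leq 1$, then $Pr[\overline{E_1},...,\overline{E_n}]>0$.
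\end{thm}

Ying asked for an extension to partially ordered measurements. There is also a more basic difficulty: the independence required in Theorem~\ref{ying} does not follow from locality. A disturbance is handed on from one measurement to the next, so that even nearest-neighbour measurements on a product state can force $d=n-1$ (see Subsec.~\ref{tests}). The condition then depends on $n$ and is more restrictive than the union bound. The known result that does allow arbitrary disturbance is the quantum union bound.

\begin{thm}\label{gao} (Gao~\cite{G})

Let projective measurements $\{E_i,I-E_i\}$, $1\leq i\leq n$, be performed in sequence on a state $\rho$. The probability that no $E_i$ occurs is at least $1-4\sum_i\tr(\rho E_i)$.
\end{thm}

This bound improves that of Sen~\cite{S}, and was refined in~\cite{KMW,OV}. All these bounds are void once $\sum_i\tr(\rho E_i)\geq 1$.

Two other lines of work give conditions independent of $n$. The first starts from the geometric LLL of Ambainis, Kempe and Sattath~\cite{AKS}. That lemma was extended to Shearer's bound~\cite{SMLM}, shown to be tight there~\cite{HLSZ}, and made algorithmic under further assumptions~\cite{GS,MW}. It concerns relative dimensions of subspaces, so it applies to projective measurements on the maximally mixed state. The second line proves that circuit amplitudes and mean values do not vanish when the operators involved are close to the identity in norm~\cite{BGM,MM}. This excludes every nontrivial projective measurement.

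This paper proves a local lemma that has the kind of hypothesis found in Theorem~\ref{gao} and does not restrict $n$. It uses only the numbers $p_i=\tr(\rho E_i)$, computed in the \emph{initial} state, and the pattern of overlaps between the measurements. The $E_i$ may be arbitrary effects, measured by the L\"{u}ders rule. Our results are the following.
\begin{enumerate}
\item A general lemma (Theorem~\ref{general}) bounds the probability of avoiding all bad outcomes from below by $\exp(-(4+o(1))\sum_ip_i)$, where the $o(1)$ term is governed by a local condition. The constant $4$ is optimal. The condition does not refer to the order of the measurements, so partially ordered measurements are covered.
\item Suppose, as in Theorem~\ref{ying}, that the dependence has radius $d$ along the sequence, but only in the sense of overlaps. Then $p\leq c/d^2$ suffices, and this is optimal up to the constant.
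\item For product states on $\mathbb{Z}^D$ with $d$ measurements per site, the threshold is $\Theta(d^{-(D+1)})$. It depends neither on the local dimensions nor on the depth of the measurement circuit. For commuting measurements the classical LLL gives order $1/d$ in every dimension.
\item On an infinite connected graph of bounded degree, a local lemma for product states exists for all $d$ if and only if the graph has subexponential growth.
\end{enumerate}
To our knowledge, no condition independent of $n$ was previously known in this setting, even for projective measurements on a chain in a pure product state. Our lemma does not contain Theorem~\ref{ying} or the geometric LLL, which tolerate a larger $p$ when their own hypotheses hold. The counterexamples below show that this loss cannot be avoided.

The exponent $D+1$ comes from the Zeno effect. With $d$ measurements per site, a disturbance can be dragged over a distance of order $d$ at constant cost, and a ball of that radius holds about $d^{D+1}$ measurements. The main task is to prove that nothing travels much further. We do so by giving the measurements a complex strength $z$. The resulting amplitude is controlled on a small disc by the cluster expansion~\cite{KP,Do}, and on a large disc by the telescoping argument of~\cite{S,G,OV}. We then remove its short-range part and show that the remainder is small. The use of a complex parameter follows Barvinok~\cite{Ba}. The passage from blocks to the whole system is in the spirit of the finite-size conditions of Olivieri and Picco~\cite{OP}, and uses separated sets as in Beck~\cite{Be} and Alon~\cite{Al}.

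Sec.~\ref{amp} sets up the framework and proves the estimates on the amplitude. Sec.~\ref{lll} proves the general lemma and derives its symmetric forms. Sec.~\ref{opt} contains the matching counterexamples.

\section{THE AMPLITUDE OF A TEST}\label{amp}

\subsection{Tests and Dependency Graphs}\label{tests}

Hilbert spaces are finite-dimensional. An \emph{effect} is an operator $E$ with $0\leq E\leq I$. Its \emph{L\"{u}ders measurement} has the measurement operators $\sqrt{E}$, for the bad outcome $E$, and $\sqrt{I-E}$, for the good outcome $\overline{E}$. When $E$ is a projector this is the usual projective measurement. We borrow the word ``test'' from~\cite{Y}.

\begin{defn} A test $\Sigma=(\rho;E_1,...,E_n)$ consists of a density operator $\rho$ and effects whose L\"{u}ders measurements are performed in the order listed. Its success probability is
$$Pr_\Sigma[\overline{E_1},...,\overline{E_n}]=\tr(K\rho K^{\dag}),\qquad K=\sqrt{I-E_n}\cdots\sqrt{I-E_1}.$$
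We put $p_i=\tr(\rho E_i)$, and $P(S)=\sum_{i\in S}p_i$ for $S\subseteq[n]=\{1,...,n\}$.
\end{defn}

For a set $S$ of vertices of a graph $G$, let $G^+(S)$ consist of $S$ and all its neighbours. We omit the braces around singletons. Connected sets are always nonempty.

\begin{defn}\label{dep} A graph $G$ on $[n]$ is a dependency graph of $\Sigma$ if the following holds for all disjoint $S,S'\subseteq[n]$ with no edge between them. If $X$ is a polynomial in $\{E_i:i\in S\}$ and $Y$ is a polynomial in $\{E_j:j\in S'\}$, then
$$XY=YX\quad\mbox{and}\quad\tr(\rho XY)=\tr(\rho X)\,\tr(\rho Y).$$
A number $\kappa\geq 1$ is a degree bound if there are $s_i\in(0,1]$ with $E_i\leq s_iI$ and $\sum_{j\in G^+(i)}s_j\leq\kappa$ for all $i$.
\end{defn}

If $\rho$ is a product state, we obtain a dependency graph by joining two measurements whenever they act on a common subsystem. The maximum degree plus one is always a degree bound. The weights $s_i$ let weak measurements count for less.

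Definition~\ref{dep} does not make distant outcomes independent. Take $n$ qubits in the state $\ket{0...0}$. Let $E_1$ project qubit $1$ onto $\sqrt{p}\ket{0}+\sqrt{1-p}\ket{1}$, and for $i\geq 2$ let $E_i$ project qubits $i-1,i$ onto the singlet. The path is a dependency graph. After the first measurement, qubit $1$ has weight $2p(1-p)$ on $\ket{1}$, and weight $p$ if we condition on $\overline{E_1}$. A singlet measurement whose outcome is ignored swaps its two qubits with probability $1/2$. Hence
$$Pr_\Sigma[E_n]=2^{-(n-1)}\cdot 2p(1-p),\qquad Pr_\Sigma[E_n|\overline{E_1}]=2^{-(n-1)}\cdot p.$$
For $0<p<1/2$ these differ, so Theorem~\ref{ying} requires $d\geq n-1$.

\subsection{Estimates on Two Discs}

Fix a test, a dependency graph $G$, a degree bound $\kappa$ with weights $s_i$, and a number $0<\delta\leq 1/12$. Put $F_i=I-\sqrt{I-E_i}$. Then $F_i$ is a polynomial in $E_i$, and $0\leq F_i\leq E_i$.

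\begin{defn} The amplitude of $S=\{i_1<...<i_k\}\subseteq[n]$ is the polynomial
$$Z_S(z)=\tr[\rho\,(I-zF_{i_k})\cdots(I-zF_{i_1})],\qquad Z_\emptyset=1.$$
\end{defn}

If $S$ and $S'$ are disjoint and no edge joins them, then $Z_{S\cup S'}=Z_SZ_{S'}$. We use the positive semidefinite form $\langle X,Y\rangle=\tr(\rho X^\dag Y)$ and its seminorm $\|\cdot\|_\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}Pr_\Sigma[\overline{E_1},...,\overline{E_n}]=\|K\|_\rho^2\geq|\langle I,K\rangle|^2=|Z_{[n]}(1)|^2.\end{equation}

For $a>0$, let $\Omega_a=\{z:\re z\geq a|z|^2\}$. This is the closed disc with diameter $[0,1/a]$, and $w=1/z$ maps $\Omega_a\setminus\{0\}$ onto the half-plane $\re w\geq a$. The first estimate is a complex form of the quantum union bound.

\begin{prop}\label{big} If $z\in\Omega_{1/2+\delta}$, then $|Z_S(z)|\leq 1$ and $|1-Z_S(z)|\leq P(S)/\delta$.
\end{prop}

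\textit{Proof.} Relabel so that $S=[k]$, and write $Z=Z_S(z)$. Put $Y_0=I$, $Y_t=(I-zF_t)Y_{t-1}$ and $f_t=\langle Y_{t-1},F_tY_{t-1}\rangle\geq 0$. Since $F_t^2\leq F_t$ and $2\re z-|z|^2\geq 2\delta|z|^2$, we have
$$\|Y_t\|_\rho^2\leq\|Y_{t-1}\|_\rho^2-2\delta|z|^2f_t.$$
Thus $|Z|=|\langle I,Y_k\rangle|\leq\|Y_k\|_\rho\leq 1$, and
$$2\delta|z|^2\sum_tf_t\leq 1-\|Y_k\|_\rho^2\leq 1-|Z|^2\leq 2|1-Z|.$$
On the other hand, $1-Z=z\sum_t\langle I,F_tY_{t-1}\rangle$ and $|\langle I,F_tY_{t-1}\rangle|\leq\sqrt{p_tf_t}$. Therefore
$$|1-Z|^2\leq P(S)\,|z|^2\sum_tf_t\leq P(S)\,|1-Z|/\delta.\quad\Box$$

We shall use the following standard count twice.

\begin{lem}\label{count} Let the vertices of a finite graph $H$ carry weights $u_j\geq 0$ with $e\sum_{l\in H^+(j)}u_l\leq 1$ for all $j$. Then for each $j$, the sum of $\prod_{l\in\gamma}u_l$ over all connected sets $\gamma\ni j$ is at most $eu_j$.
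\end{lem}

\textit{Proof.} Let $t_j(k)$ be the sum restricted to $|\gamma|\leq k$, so that $t_j(0)=0$. Each component of $\gamma\setminus j$ contains a neighbour of $j$, and different components contain different neighbours. By induction on $k$,
$$t_j(k+1)\leq u_j\prod_{l\in H^+(j)\setminus j}(1+t_l(k))\leq u_j\exp\Big(\sum_{l\in H^+(j)}eu_l\Big)\leq eu_j.\quad\Box$$

Put $r=1/(16\kappa)$. The next proof is the usual induction for polymer models~\cite{Do}. What matters for us is that the bound involves $P(S)$ and not $|S|$.

\begin{prop}\label{small} If $|z|\leq r$, then $e^{-P(S)}\leq|Z_S(z)|\leq e^{P(S)}$.
\end{prop}

\textit{Proof.} For a connected set $\gamma$, let $F_\gamma$ be the product of the $F_j$, $j\in\gamma$, with later factors on the left. Put $W(\gamma)=(-z)^{|\gamma|}\tr(\rho F_\gamma)$. We have $\|F_j\|\leq s_j$ and $\|F_j\|_\rho^2\leq s_jp_j$. Applying Cauchy--Schwarz to the two outer factors of $F_\gamma$ gives
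\begin{equation}\label{weight}|W(\gamma)|\leq\max_{a\in\gamma}\frac{p_a}{s_a}\cdot\prod_{j\in\gamma}rs_j\leq\prod_{j\in\gamma}rs_j,\end{equation}
and this also holds when $|\gamma|=1$. Lemma~\ref{count} with $u_j=ers_j$ gives
\begin{equation}\label{tree}\sum_{\gamma\ni i}\prod_{j\in\gamma}ers_j\leq e^2rs_i\leq\frac{s_i}{2\kappa}.\end{equation}

We claim that $Z_S\neq 0$ and that, for all $i\in S$,
\begin{equation}\label{ratio}\Big|\frac{Z_S}{Z_{S\setminus i}}-1\Big|\leq\sum_{\gamma:\ i\in\gamma\subseteq S}|W(\gamma)|e^{|\gamma|}\leq\frac{s_i}{2\kappa}.\end{equation}
The second inequality follows from Eqs.~(\ref{weight}) and~(\ref{tree}). For the first we use induction on $|S|$. Expand the product defining $Z_S$, and group the terms containing $F_i$ by the connected component of $i$. This gives
$$Z_S=Z_{S\setminus i}+\sum_{\gamma:\ i\in\gamma\subseteq S}W(\gamma)Z_{S\setminus G^+(\gamma)}.$$
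By the induction hypothesis, deleting an element $j$ from a subset of $S\setminus i$ multiplies the modulus of its amplitude by at most $(1-s_j/2\kappa)^{-1}\leq e^{s_j/\kappa}$. Since $\sum_{j\in G^+(\gamma)}s_j\leq\kappa|\gamma|$, we get $|Z_{S\setminus G^+(\gamma)}|\leq e^{|\gamma|}|Z_{S\setminus i}|$. This proves Eq.~(\ref{ratio}), which in turn gives $Z_S\neq 0$.

Now build up $S$ one element at a time. Each connected $\gamma\subseteq S$ appears in Eq.~(\ref{ratio}) exactly once, and $\big|\ln|1+y|\big|\leq 2|y|$ for $|y|\leq 1/2$. Hence
$$\big|\ln|Z_S|\big|\leq 2\sum_{\gamma\subseteq S}|W(\gamma)|e^{|\gamma|}\leq 2\sum_{a\in S}\frac{p_a}{s_a}\sum_{\gamma\ni a}\prod_{j\in\gamma}ers_j\leq P(S).\quad\Box$$

\subsection{Combining the Discs}

Let $U=\Omega_{1/2+\delta}\cup\{|z|\leq r\}$. A bounded function on $U$ with a zero of high order at the origin is small on a disc containing $z=1$. The rate below is linear in $1/\kappa$, which is what gives the sharp exponents later.

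\begin{prop}\label{vanish} Let $f$ be analytic on a neighbourhood of $U$, with $|f|\leq M$ on $U$ and a zero of order at least $m\geq 1$ at $0$. Then
$$|f(z)|\leq M\exp\Big(-\frac{\delta m}{87\kappa}\Big)\qquad\mbox{for all }z\in\Omega_{1/2+2\delta}.$$
\end{prop}

\textit{Proof.} By the Schwarz lemma, $|f(z)|\leq Me^{-m}$ for $|z|\leq r/e$. Put $R=e/r=16e\kappa$ and $g(w)=f(1/w)$. Then $|g|\leq M$ on the half-plane $\re w\geq 1/2+\delta$, and $|g|\leq Me^{-m}$ on the part of its boundary where $|\mathrm{Im}\,w|\geq R$. The Poisson inequality for the subharmonic function $\ln|g|$ (see~\cite{R}) gives $|g(w)|\leq Me^{-m\omega(w)}$, where $\omega(w)$ is the harmonic measure of that part.

If $\re w\geq 1/2+2\delta$, the remaining boundary segment subtends at $w$ an angle of at most $2\arctan(R/\delta)$. Using $\arctan y\geq\pi y/4$ on $[0,1]$, we obtain
$$\omega(w)\geq\frac{2}{\pi}\arctan\frac{\delta}{R}\geq\frac{\delta}{2R}\geq\frac{\delta}{87\kappa}.\quad\Box$$

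\section{QUANTUM LOV\'{A}SZ LOCAL LEMMA}\label{lll}

The general lemma is stated in terms of a grouping of the measurements, which the user is free to choose.

\begin{defn} Let $L$ and $\Delta$ be positive integers. Partition $[n]$ into blocks, and let $\Gamma$ be the graph on the blocks in which two distinct blocks are adjacent if their distance in $G$ is at most $2L$. The partition is an $(L,\Delta)$-block system if $|\Gamma^+(b)|\leq\Delta$ for every block $b$.
\end{defn}

For a set $X$ of blocks, $P(X)$ and $Z_X$ refer to the union of those blocks.

\begin{thm}\label{general} (General Lemma)

Let $\Sigma=(\rho;E_1,...,E_n)$ be a test with dependency graph $G$ and degree bound $\kappa$, and let $0<\delta\leq 1/12$. Suppose that there is an $(L,\Delta)$-block system such that
\begin{equation}\label{cond}L\geq\frac{175\,\kappa}{\delta}\ln(9\Delta)\qquad\mbox{and}\qquad P(\Gamma^+(b))\leq\frac{\delta}{3\Delta}\ \mbox{ for every block }b.\end{equation}
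Then
$$Pr_\Sigma[\overline{E_1},...,\overline{E_n}]\geq\exp\Big(-\frac{4}{1-4\delta}\sum_{i=1}^np_i\Big).$$
\end{thm}

The hypotheses are unchanged if the measurements are reordered. So if the measurements are only partially ordered, the conclusion holds for every schedule consistent with the partial order. Most of the proof is contained in the following lemma.

\begin{lem}\label{key} Under the conditions of Theorem~\ref{general}, $Z_{[n]}$ has no zero in $\Omega_{1/2+2\delta}$.
\end{lem}

\textit{Proof.} \textit{Step 1: removing the short-range part.} Put $\varepsilon=\delta/(3\Delta)$. Propositions~\ref{big} and~\ref{small} show that on $U$,
\begin{equation}\label{loc}|Z_X|\leq e^{\varepsilon|X|}\ \mbox{ for all }X,\qquad e^{-2\varepsilon/\delta}\leq|Z_Y|\leq e^{\varepsilon}\ \mbox{ for all }Y\subseteq\Gamma^+(b).\end{equation}
Here $X$ and $Y$ are sets of blocks, and we used $1-\varepsilon/\delta\geq e^{-2\varepsilon/\delta}$. Fix any linear order on the blocks. For $b\in X$, let $X_b=\{c\in X\cap\Gamma^+(b):c\leq b\}$, and define
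$$\Phi_X=Z_X\prod_{b\in X}\frac{Z_{X_b\setminus b}}{Z_{X_b}}.$$
By Eq.~(\ref{loc}), $\Phi_X$ is analytic near $U$, has the same zeros in $U$ as $Z_X$, and satisfies
\begin{equation}\label{phib}|\Phi_X|\leq e^{(2\varepsilon+2\varepsilon/\delta)|X|}\leq e^{|X|/\Delta}\qquad\mbox{on }U.\end{equation}
If $X$ and $X'$ are disjoint and no edge of $\Gamma$ joins them, the definition gives
\begin{equation}\label{mult}\Phi_{X\cup X'}=\Phi_X\Phi_{X'}.\end{equation}

\textit{Step 2: differences are small.} For sets of blocks $T\subseteq Y$, put
$$\partial_T\Phi_Y=\sum_{T'\subseteq T}(-1)^{|T'|}\Phi_{Y\setminus T'}.$$
Suppose that $T$ is a nonempty independent set of $\Gamma$. We show that $\partial_T\Phi_Y$ vanishes at $z=0$ to order at least $L|T|$.

Give each measurement its own variable, and consider the formal power series
$$\log\tr[\rho\,(I-z_nF_n)\cdots(I-z_1F_1)]=\sum_\mu c_\mu z^\mu.$$
The series $\log Z_S$ is obtained by \emph{restricting to $S$}, which means setting $z_i=z$ for $i\in S$ and $z_i=0$ otherwise. The trace factorizes over sets with no edge between them. Hence $c_\mu=0$ unless the support of $\mu$ is connected in $G$.

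Let $\mu$ have connected support, and let $b$ be the largest block that this support meets. Call $\mu$ \emph{short} if the support lies within the blocks of $\Gamma^+(b)$, and \emph{long} otherwise. The series $\log Z_{X_b}-\log Z_{X_b\setminus b}$ collects exactly the short terms supported in $X$ whose largest block is $b$. It follows that $\Phi_X$ is the restriction to $X$ of the single series
$$\Psi=\exp\Big(\sum_{\mu\ \mathrm{long}}c_\mu z^\mu\Big).$$
By inclusion and exclusion, only those monomials of $\Psi$ that contain a variable from every block of $T$ contribute to $\partial_T\Phi_Y$.

Such a monomial is a product of long monomials. So for each $t\in T$, its support contains a connected set $C$ that meets $t$ and has two vertices at distance greater than $2L$ in $G$. Choose $v\in C\cap t$. One of these two vertices is at distance greater than $L$ from $v$. Following a path to it inside $C$, we find at least $L$ vertices of $C$ within distance $L$ of $v$. The blocks of $T$ are at mutual distance greater than $2L$, so the vertices found for different $t$ are distinct. The monomial therefore has degree at least $L|T|$, as required.

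Suppose in addition that $Y\subseteq\Gamma^+(T)$. Then $|Y|\leq\Delta|T|$, and Eq.~(\ref{phib}) gives $|\partial_T\Phi_Y|\leq(2e)^{|T|}$ on $U$. The first condition in~(\ref{cond}) implies $e^{-\delta L/(87\kappa)}\leq(9\Delta)^{-2}$. Proposition~\ref{vanish} now yields
\begin{equation}\label{diff}|\partial_T\Phi_Y|\leq\theta^{|T|}\ \mbox{ on }\Omega_{1/2+2\delta},\qquad\mbox{where }\theta=\frac{2e}{81\Delta^2}.\end{equation}

\textit{Step 3: the induction.} Fix $z\in\Omega_{1/2+2\delta}$. We prove by induction on $|X|$ that
\begin{equation}\label{ind}|\Phi_X-\Phi_{X\setminus b}|\leq\frac{1}{2\Delta^2}|\Phi_{X\setminus b}|\qquad\mbox{for all }b\in X.\end{equation}
Since $\Phi_\emptyset=1$, this implies $\Phi_X\neq 0$ and proves the lemma. It also implies $|\Phi_{X\setminus b}|\leq e^{1/\Delta^2}|\Phi_X|$.

We expand $\Phi_X-\Phi_{X\setminus b}=\partial_{\{b\}}\Phi_X$ along a binary tree. Its nodes are pairs $(T,Y)$ with $b\in T\subseteq Y\subseteq X$, and its root is $(\{b\},X)$. In the rest of the proof, distances are taken in $\Gamma$. If $Y$ contains a block at distance exactly $2$ from $T$, let $c$ be the least such block and use the identity
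$$\partial_T\Phi_Y=\partial_T\Phi_{Y\setminus c}+\partial_{T\cup c}\Phi_Y.$$
The children of $(T,Y)$ are then $(T,Y\setminus c)$ and $(T\cup c,Y)$. If there is no such block, $(T,Y)$ is a leaf. The tree is finite, because $Y\setminus T$ shrinks at each step. By construction it has the following properties.
\begin{enumerate}
\item At every node, $T$ is independent in $\Gamma$. It is connected in the graph $\Gamma_2$ that joins blocks at distance exactly $2$.
\item At every node, all blocks of $X\setminus Y$ are within distance $2$ of $T$.
\item Different leaves have different sets $T$. Indeed, after a branching at $c$, the block $c$ belongs to $T$ throughout one branch and nowhere in the other.
\end{enumerate}

At a leaf, put $Y'=Y\cap\Gamma^+(T)$ and $Y''=Y\setminus Y'$. The blocks of $Y''$ are at distance at least $3$ from $T$, so no edge joins $Y'$ to $Y''$. By Eq.~(\ref{mult}),
$$\partial_T\Phi_Y=(\partial_T\Phi_{Y'})\,\Phi_{Y''}.$$
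The set $Y''$ is obtained from $X\setminus b$ by deleting blocks within distance $2$ of $T$, and there are at most $\Delta^2|T|$ such blocks. The induction hypothesis gives $|\Phi_{Y''}|\leq e^{|T|}|\Phi_{X\setminus b}|$. Summing over the leaves and using Eq.~(\ref{diff}), we obtain
$$|\Phi_X-\Phi_{X\setminus b}|\leq|\Phi_{X\setminus b}|\sum_{T}(e\theta)^{|T|},$$
where $T$ ranges over the connected sets of $\Gamma_2$ containing $b$. Closed neighbourhoods in $\Gamma_2$ have at most $\Delta^2$ elements, and $e^2\theta\Delta^2=2e^3/81<1/2$. By Lemma~\ref{count} the sum is at most $e^2\theta<1/(2\Delta^2)$. This proves Eq.~(\ref{ind}). $\Box$

\medskip

\textit{Proof of Theorem~\ref{general}.} Put $a=1/2+2\delta<1$. By Lemma~\ref{key} and Proposition~\ref{big}, the function $h(w)=-\ln|Z_{[n]}(1/w)|$ is harmonic and nonnegative on the half-plane $\re w>a$. For such a function, Harnack's inequality says that $(x-a)h(x)$ is nondecreasing in real $x>a$. Since $Z_{[n]}(z)=1-z\sum_i\tr(\rho F_i)+O(z^2)$, we get
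$$(1-a)h(1)\leq\lim_{x\to\infty}(x-a)h(x)=\sum_i\tr(\rho F_i)\leq\sum_ip_i.$$
By Eq.~(\ref{cs}) the success probability is at least $e^{-2h(1)}$, and $2/(1-a)=4/(1-4\delta)$. $\Box$

\medskip

The constant $4$ cannot be lowered, as the example in~\cite{OV} shows. Let the good outcomes project a qubit in state $\ket{0}$ onto lines at the alternating angles $\pm\varphi$. As $\varphi\to 0$ we have $\sum_ip_i\sim n\varphi^2$, and a single block satisfies~(\ref{cond}). The failure probability is asymptotic to $(4n-3)\varphi^2$.

We next derive the symmetric forms. Let $\Lambda$ be an infinite connected graph of bounded degree, whose vertices we call sites. Let $V(\ell)$ be the largest number of sites in a ball of radius $\ell$. We say that $\Lambda$ has \emph{subexponential growth} if $\ln V(\ell)=o(\ell)$.

\begin{defn} A test has range $d$ if it has a dependency graph in which $i$ and $j$ are adjacent only when $|i-j|\leq d$. It is a $(\Lambda,d)$-test if $\rho$ is a product state on finitely many sites of $\Lambda$, each $E_i$ acts on one site or on two adjacent sites, and each site is acted on by at most $d$ of the $E_i$.
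\end{defn}

\begin{thm}\label{sym} (Symmetric Lemma)

Let $d\geq 1$, and let $p_i\leq p$ for all $i$. Then $Pr_\Sigma[\overline{E_1},...,\overline{E_n}]\geq e^{-6np}$ in each of the following cases.
\begin{enumerate}
\item $\Sigma$ has range $d$, and $p\leq c/d^2$.
\item $\Sigma$ is a $(\mathbb{Z}^D,d)$-test, and $p\leq c_D/d^{D+1}$.
\item $\Sigma$ is a $(\Lambda,d)$-test, $\Lambda$ has subexponential growth, and $p\leq c_{\Lambda,d}$.
\end{enumerate}
The constants are positive and depend only on their subscripts.
\end{thm}

\textit{Proof.} Take $\delta=1/12$. Condition~(\ref{cond}) becomes $L\geq 2100\kappa\ln(9\Delta)$ and $P(\Gamma^+(b))\leq 1/(36\Delta)$.

In case 1, take $\kappa=2d+1$, $\Delta=3$ and $L=\lceil 2100\kappa\ln 27\rceil=O(d)$. Cut $[n]$ into intervals of length $2Ld$, the last possibly shorter. Only consecutive intervals can be adjacent in $\Gamma$, and $P(\Gamma^+(b))\leq 6Ldp=O(d^2p)$.

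In cases 2 and 3, let $G$ join measurements that share a site, and take $\kappa=2d$. Assign each measurement to one of its sites. Measurements within distance $2L$ in $G$ are then assigned to sites within distance $4L$.

In case 2, take $\Delta=3^D$ and $L=\lceil 4200d\ln(9\Delta)\rceil$. Tile $\mathbb{Z}^D$ by cubes of side $4L$, and let a block consist of the measurements assigned to one cube. Adjacent blocks come from touching cubes, and $P(\Gamma^+(b))\leq 3^D(4L)^Ddp=O_D(d^{D+1}p)$.

In case 3, choose $L$ with $L\geq 4200d\ln(9V(4L))$, and put $\Delta=V(4L)$. Let a block consist of the measurements assigned to one site. Then $P(\Gamma^+(b))\leq\Delta dp$. $\Box$

\medskip

The same proof applies to measurements of any bounded diameter, and to states prepared from a product state by a local circuit of bounded depth. Only the constants change.

\section{OPTIMALITY}\label{opt}

All three parts of Theorem~\ref{sym} are best possible.

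\begin{thm}\label{neg} In each of the following cases, for all sufficiently large $d$, there is a test of the stated kind with success probability zero.
\begin{enumerate}
\item A test of range $d$ with all $p_i\leq C/d^2$.
\item A $(\mathbb{Z}^D,d)$-test with all $p_i\leq C_D/d^{D+1}$.
\item A $(\Lambda,d)$-test with all $p_i\leq p$, where $\Lambda$ does not have subexponential growth and $p>0$ is arbitrary. Here the lower bound on $d$ depends only on $\Lambda$.
\end{enumerate}
These tests consist of projective measurements on qutrits in the state $\ket{0...0}$.
\end{thm}

We follow the branch in which all outcomes are good. Between the operations defined below, its state is a scalar multiple of a product of vectors $\ket{0}+x_u$, one for each site $u$, with $x_u\perp\ket{0}$. We call $\|x_u\|^2$ the \emph{value} of $u$. Initially all values are zero.

\begin{lem}\label{ops} Let $m\geq 2$, $0<p<1$ and $\lambda=e^{-5/m}$. Let $u,v$ be adjacent sites with values $\alpha,\beta$. Each of the following operations can be realized by projective measurements on the named sites, all with $p_i\leq p$.
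\begin{enumerate}
\item $\mathrm{Charge}(u)$ uses $m$ measurements and raises the value of $u$ by at least $mp$.
\item $\mathrm{Add}(u,v)$ uses $m$ measurements. It leaves value $0$ at $u$ and at least $\lambda(\alpha+\beta)$ at $v$.
\item $\mathrm{Mult}(u,v)$ uses $m+1$ measurements. It leaves value $0$ at $u$ and at least $\lambda\alpha\beta$ at $v$.
\item If $\alpha\geq 1/p$, then $\mathrm{Stop}(u)$ uses one measurement, whose outcome is bad with certainty.
\end{enumerate}
\end{lem}

\textit{Proof.} For Charge we adapt the qutrit example of~\cite{OV}. Choose a unit vector $y$ orthogonal to both $\ket{0}$ and $x_u$. Let the bad effect project onto $\sqrt{p}\ket{0}-\sqrt{1-p}\,y$, so that $p_i=p$. The good outcome turns $\ket{0}+x_u$ into
$$(1-p)\ket{0}+x_u+\sqrt{p(1-p)}\,y.$$
The new value is $(\alpha+p(1-p))/(1-p)^2\geq\alpha+p$. Repeat this $m$ times.

Add and Mult use Zeno dragging~\cite{AV}. Write $x_u=\sqrt{\alpha}\,\hat{x}$ and $x_v=\sqrt{\beta}\,\hat{y}$, with unit vectors $\hat{x},\hat{y}\perp\ket{0}$. Put $\xi=\hat{x}\otimes\ket{0}$, $\eta=\ket{0}\otimes\hat{y}$ and $\zeta=\hat{x}\otimes\hat{y}$. The two sites are in the state
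$$\ket{00}+\sqrt{\alpha}\,\xi+\sqrt{\beta}\,\eta+\sqrt{\alpha\beta}\,\zeta.$$
Each good outcome will project onto the span of $\ket{00}$ and one further unit vector, so that $p_i=0$.

For Add, write $(\sqrt{\alpha},\sqrt{\beta})=\sqrt{\alpha+\beta}\,(\sin\varphi,\cos\varphi)$ with $0\leq\varphi\leq\pi/2$. Use the vectors $\xi\sin\varphi_l+\eta\cos\varphi_l$, where $\varphi_l=(1-l/m)\varphi$ and $l=1,...,m$. The result is $\ket{00}+\cos^m(\varphi/m)\sqrt{\alpha+\beta}\,\eta$.

For Mult, use the vectors $\zeta\cos(l\pi/2m)+\eta\sin(l\pi/2m)$ for $l=0,...,m$. The result is $\ket{00}+\cos^m(\pi/2m)\sqrt{\alpha\beta}\,\eta$. Since $\cos t\geq e^{-t^2}$ on $[0,\pi/4]$, we have $\cos^{2m}(\pi/2m)\geq e^{-\pi^2/(2m)}\geq\lambda$, which gives both bounds.

For Stop, let the bad effect project onto $\ket{0}+x_u$. Then $p_i=1/(1+\alpha)\leq p$. $\Box$

\medskip

\textit{Proof of Theorem~\ref{neg}.} We begin with case 3. Since $V(\ell+\ell')\leq V(\ell)V(\ell')$, Fekete's lemma gives $\sigma>0$ with $V(\ell)\geq e^{\sigma\ell}$ for all $\ell$. Let $g$ be the maximum degree of $\Lambda$, and fix $m\geq 2$ with $m>5g/\sigma$. We may assume $p<1$.

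Take a breadth-first spanning tree of a largest ball of radius $\ell$, and charge every site in it. Working from the leaves to the root, add each site to its parent. At most $g$ additions have any given site as their target, so each charge takes part in at most $g(\ell+1)$ additions. The root thus receives a value of at least
$$e^{-5g(\ell+1)/m}\,e^{\sigma\ell}\,mp.$$
This exceeds $1/p$ for large $\ell$, and we then apply Stop. Each site is used at most $(g+1)m+1$ times, whatever $p$ is.

For case 2, put $p=2e^{5(D+1)}m^{-(D+1)}$, with $m$ so large that $p<1$. Write $j$ for the site $(j,0,...,0)$, and call $\{j\}\times\{0,...,m-1\}^{D-1}$ the $j$th slice. To \emph{gather} this slice, charge all its sites and add them into site $j$ one coordinate direction at a time, sweeping each line from coordinate $m-1$ down to $0$. In this procedure each site takes part in at most $2(D-1)$ additions, and each charge in at most $(D-1)(m-1)$.

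Choose $k$ with $2^kp\geq 1/p$. The test consists of rounds $j=1,...,km+1$. Round $j$ first gathers slice $j$, and then proceeds as follows.
\begin{itemize}
\item If $j=1$, apply $\mathrm{Charge}(0)$.
\item If $j>1$ and $m\nmid j-1$, apply $\mathrm{Add}(j-1,j)$ and then $\mathrm{Add}(j-2,j-1)$.
\item If $j>1$ and $m\mid j-1$, apply $\mathrm{Mult}(j-2,j-1)$.
\end{itemize}
After round $j$, site $j$ holds a running sum, which restarts every $m$ slices. Site $j-1$ holds a running product, and all other values are zero.

A completed sum contains $m^D$ charges, each of which has taken part in at most $Dm$ additions. Its value is therefore at least $e^{-5D}m^{D+1}p$. The product starts with value at least $p$. In each subsequent group of $m$ rounds it is moved $m-1$ times and multiplied by one completed sum. So it grows by a factor of at least
$$\lambda^m\,e^{-5D}m^{D+1}p=2.$$
At the end of the last round, site $km$ has value at least $1/p$, and we apply Stop to it. A site takes part in at most one Charge, $2D+2$ operations Add or Mult, and one Stop. It is thus used at most $(2D+3)(m+1)$ times. Taking $m=\lfloor d/(2D+3)\rfloor-1$ proves case 2.

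For case 1, use the same test with $D=1$. Round $j$ has at most $3m$ measurements, counting Stop in the last round, and they act only on sites $j-2$, $j-1$ and $j$. Two measurements that share a site are therefore fewer than $9m$ places apart in the sequence. Take $m=\lfloor d/9\rfloor$. $\Box$

\medskip

The construction also shows why the L\"{u}ders rule is assumed. Suppose that the good outcome may have any measurement operator $Q\sqrt{I-E}$ with $Q$ unitary. Then Add can be done without loss by one measurement: project onto the span of $\ket{00}$ and $\xi\sin\varphi+\eta\cos\varphi$, and rotate the latter vector to $\eta$ while fixing $\ket{00}$. Apply one charging measurement to each site of a long path, add the values along the path, and apply Stop. This gives success probability zero for any $p>0$, although no site is used more than three times.

\section{CONCLUSION}

We have proved a local lemma for non-commuting measurements whose hypotheses concern only the initial state and the overlaps between the measurements. It holds for every order of the measurements, and it turns the quantum union bound into an exponential bound with the same optimal constant. For product states we determined the order of the threshold on $\mathbb{Z}^D$, and the graphs on which such a lemma exists. We have not tried to optimize the constants in condition~(\ref{cond}).

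The counterexamples use a pure state. For the maximally mixed state and projective measurements, the geometric LLL~\cite{AKS} applies on every graph of bounded degree. We do not know whether a local lemma holds on all such graphs for the maximally mixed state and general effects.

\end{document}
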